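\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\risk}{\mathfrak{R}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\hT}{\widehat\Theta}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\hL}{\widehat L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
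\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{argmin}

\title{The Exact Minimax Risk of Covariance Estimation\\ under Total Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately a $p$-dimensional Gaussian covariance matrix can be
estimated from $n$ observations if all that is known is that the partial
correlations are nonnegative. For all $n\gtrsim\log p$, the minimax risk in the
symmetrized Stein loss is of order $\sqrt{\log(1+p^2/n)/n}$. When $p^2/n\to\infty$
and $\log p=o(n)$, it is asymptotic to $\frac12\sqrt{\log(p^2/n)/n}$. The
sign-constrained maximum likelihood estimator attains both the rate and the
constant, uniformly over the model. The earlier bound of Soloff, Guntuboyina and
Jordan, of order $\sqrt{\log p/n}$, required the correlations to stay away from
one. We also show that independent variables are asymptotically a worst case for
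this estimator.
\end{abstract}

\section{Introduction}\label{sec-intro}

Let $X$ be an $n\times p$ matrix, $n,p\ge2$, with independent $\cN(0,\Sigma^*)$
rows, and let $S=n^{-1}X^\TT X$. We wish to estimate $\Sigma^*$ and
$\Theta^*=(\Sigma^*)^{-1}$, knowing only that $\Theta^*$ belongs to the cone of
positive definite $M$-matrices,
\[
\M:=\{\Theta\in\R^{p\times p}:\ \Theta=\Theta^\TT\succ0,\ \Theta_{ij}\le0\text{ for }i\ne j\}.
\]
Membership in $\M$ means that every partial correlation is nonnegative, or
equivalently that the distribution is multivariate totally positive of order two
\citep{KR83}. The maximum likelihood estimator (MLE) in this model is
\begin{equation}\label{eq-mle}
\hT:=\argmin_{\Theta\in\M}\{\ip{\Theta}{S}-\log\det\Theta\},\qquad \hS:=\hT^{-1},
\end{equation}
where $\ip{A}{B}=\tr(A^\TT B)$. It has no tuning parameter, and almost surely it
exists and is unique, however large $p$ is \citep{SH15,LUZ19}.

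\citet{SGJ20} gave the first high-dimensional guarantee for $\hT$. They used the
symmetrized Stein loss
\begin{equation}\label{eq-loss}
L(\Theta,\Theta^*):=\frac1{2p}\left(\ip{\Theta}{\Sigma^*}+\ip{\Theta^*}{\Theta^{-1}}-2p\right),
\end{equation}
and their main theorem states that, with high probability,
\begin{equation}\label{eq-sgj}
L(\hT,\Theta^*)\lesssim\gamma(\Sigma^*)\sqrt{\frac{\log p}{n}},
\qquad
\gamma(\Sigma^*):=\Bigg(1-\max_{i\ne j}\frac{\Sigma^*_{ij}}{\sqrt{\Sigma^*_{ii}\Sigma^*_{jj}}}\Bigg)^{-1},
\end{equation}
provided that $n\gtrsim\gamma(\Sigma^*)^2\log p$. Building on \citet{CLZ16}, they
showed that $\sqrt{\log p/n}$ is the minimax rate when $\gamma(\Sigma^*)$ is
bounded and $p\gtrsim n^\beta$ with $\beta>1$. Later, \citet{Pav22} obtained the
rate $\sqrt{\log p/n}$ with no population-dependent factor for a different
estimator, in the model where the precision matrix is a combinatorial graph
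Laplacian. Other work on totally positive Gaussian models treats recovery of a
sparse graph \citep{WRU20,KKMM20} and sparsification of the fitted matrix
\citep{EAR26}. To our knowledge, \eqref{eq-sgj} has remained the best general
bound for $\hT$.

The bound \eqref{eq-sgj} leaves three questions open. The first is whether strong
correlations make the problem harder. A single pair of nearly identical variables
makes $\gamma(\Sigma^*)$ huge, and for the random walk $\Sigma^*_{ij}=\min(i,j)$
the bound applies only when $n\gtrsim p^2\log p$. The second is what the rate is
when $p$ grows more slowly. The third is whether another estimator could beat the
MLE by a constant factor.

We answer all three in terms of
\begin{equation}\label{eq-lambda}
\lambda=\lambda_{n,p}:=\sqrt{\frac{\log(1+p^2/n)}{n}}.
\end{equation}
Theorem~\ref{thm-rate} shows that, for all $n\gtrsim\log p$, the minimax risk over
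the whole of $\M$ is of order $\lambda$ and is attained up to a constant by $\hT$.
Our main result, Theorem~\ref{thm-constant}, shows that the minimax risk and the
maximum risk of $\hT$ both equal $(1+o(1))\lambda/2$ when $p\gg\sqrt n$ and
$\log p=o(n)$.

Removing $\gamma(\Sigma^*)$ from \eqref{eq-sgj} takes only a short argument,
similar in spirit to that of \citet{Pav22}. The correct logarithm and the constant
need more. The principal tool is a structural property of the model: in any
totally positive Gaussian vector, one can condition on a small fraction of the
variables so that the correlation matrix of the rest has bounded row sums.

Section~\ref{sec-main} states the minimax results, and Section~\ref{sec-diag}
gives the exact loss of $\hT$ for independent variables.
Section~\ref{sec-discussion} discusses misspecification, related problems and
what remains open. All proofs are in Section~\ref{sec-proofs}.

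\section{Symmetrized Stein Loss: Rate and Exact Constant}\label{sec-main}

The loss \eqref{eq-loss} is symmetric. It is unchanged if both arguments are
inverted or undergo the same congruence, so our results apply equally to the
estimation of $\Sigma^*$. If $\omega_1,\dots,\omega_p$ are the eigenvalues of
$\Theta\Sigma^*$, then
\begin{equation}\label{eq-eig}
2pL(\Theta,\Theta^*)=\sum_{j=1}^p\frac{(\omega_j-1)^2}{\omega_j}.
\end{equation}
Write
\[
\risk(n,p):=\inf_{\breve\Theta}\sup_{\Theta^*\in\M}\E L(\breve\Theta,\Theta^*),
\qquad
\risk_{\rm MLE}(n,p):=\sup_{\Theta^*\in\M}\E L(\hT,\Theta^*).
\]
The infimum is over all positive definite estimators, which need not take values
in $\M$.

\begin{theorem}\label{thm-rate}
There are universal constants $c_1,c_2,c_3>0$ such that, for all $p\ge2$ and
$n\ge c_1\log p$,
\[
c_2\lambda_{n,p}\le\risk(n,p)\le\risk_{\rm MLE}(n,p)\le c_3\lambda_{n,p}.
\]
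\end{theorem}

Neither the bound nor the sample size condition depends on $\Sigma^*$. The rate is
$p/n$ for $p\le\sqrt n$, the same as without sign constraints, so the constraints
begin to improve the rate at $p\asymp\sqrt n$. The rate is of order
$\sqrt{\log p/n}$ when $p\ge n^{\alpha}$ for a fixed $\alpha>1/2$. It is of smaller
order when $p=n^{1/2+o(1)}$. Since $\risk(n,p)$ is nonincreasing in $n$, the
theorem also shows that $\risk(n,p)$ is bounded away from zero for $n<c_1\log p$.

For the constant, we consider sequences $p=p(n)$ with
\begin{equation}\label{eq-regime}
n\to\infty,\qquad \frac{p^2}{n}\to\infty,\qquad\frac{\log p}{n}\to0.
\end{equation}
By the preceding remarks, this is the entire range in which the constraints
improve the rate and uniformly consistent estimation is possible.

\begin{theorem}\label{thm-constant}
Under \eqref{eq-regime},
\[
\risk(n,p)\ \sim\ \risk_{\rm MLE}(n,p)\ \sim\ \frac12\sqrt{\frac{\log(p^2/n)}{n}}.
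\]
The same is true if both suprema are restricted to $\gamma(\Sigma^*)\le\gamma$, for
any fixed $\gamma>1$.
\end{theorem}

For instance, if $p/n$ tends to a positive constant, the minimax risk is
asymptotic to $\frac12\sqrt{\log n/n}$. No penalty, thresholding or shrinkage can
reduce the maximum risk of the MLE by a fixed fraction. The last sentence of the
theorem shows that strong correlations cost nothing to first order.

The value of the constant can be understood informally as follows. Take
$\Theta^*=I-aA$, where $A$ is the adjacency matrix of a random graph. Positive
definiteness permits degrees up to $1/a$, that is, an edge density of about
$1/(ap)$. An edge cannot be located if $na^2/2<\log(ap)$, which allows
$a\approx\lambda$. Missing all $p/a$ nonzero entries costs about
$(2p)^{-1}(p/a)a^2\approx\lambda/2$.

The upper bound has to show that no other part of the cone is harder. This is not
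visible from a maximal inequality. Every $M$-matrix is a sum of rank-one matrices
$vv^\TT$ with $v$ supported on at most two coordinates, and the relative error of
$v^\TT Sv$ has variance $2/n$. The calculation above involves only the variance
$1/n$ of the sample covariance of two independent standardized variables. The
conditioning property mentioned in the introduction (Lemma~\ref{lem-pin}) closes
this gap. It makes all but $O(p)$ pairs of variables nearly uncorrelated, and for
those pairs the extra variance comes from only $p$ diagonal terms.

\section{Independent Variables: No Adaptation}\label{sec-diag}

If $\Theta^*$ is known to be diagonal, it can be estimated with risk of order
$1/n$. \citet[Theorem~4]{SGJ20} showed that $\hT$ does not achieve this: for
diagonal $\Theta^*$ and $p\gtrsim\sqrt n$, its loss is at least of order
$1/\sqrt n$. Their upper and lower bounds in this case differ by a factor of
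$\sqrt{\log p}$. The next result gives the exact answer.

\begin{theorem}\label{thm-diag}
Suppose that $\Theta^*$ is diagonal. Under \eqref{eq-regime},
\[
\E\left|\frac{L(\hT,\Theta^*)}{\lambda_{n,p}}-\frac12\right|\to0.
\]
\end{theorem}

Thus $\hT$ asymptotically attains its maximum risk at the simplest points of the
model. As in the argument of \citet{SGJ20}, the cause is the entrywise inequality
$\hS\ge S$, which forces $\hS$ to accommodate every spurious positive correlation.

\section{Discussion}\label{sec-discussion}

We have shown that maximum likelihood under total positivity is asymptotically
minimax in the symmetrized Stein loss, with no condition on the covariance matrix
beyond the model itself. We close with some related points.

\medskip\noindent\textbf{Misspecification.}
For an arbitrary $\Sigma^*\succ0$, let $\Theta^\bullet$ be the solution of
\eqref{eq-mle} with $\Sigma^*$ in place of $S$. Then $\Theta^\bullet=\Theta^*$ when
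the model holds. Taking $t=2\log p$ in the following tail bound removes $\gamma$
from both the hypotheses and the conclusions of Theorems~1 and~7 of \citet{SGJ20}.

\begin{prop}\label{prop-mis}
There is a universal constant $C$ such that, for all $\Sigma^*\succ0$, $t>0$ and
$n\ge C(t+\log p)$, with probability at least $1-2\ee^{-t}$,
\[
L(\hT,\Theta^\bullet)\le C\sqrt{\frac{t+\log p}{n}}.
\]
\end{prop}

\noindent\textbf{Related problems.}
A change of rate at $p\asymp\sqrt n$ is familiar from estimation over
$\ell_1$-balls \citep{DJ94} and from convex aggregation \citep{Tsy03}, where it
reflects the localized Gaussian width of a convex hull \citep{Bel19}. The quantity
$\lambda$ is also, to first order under \eqref{eq-regime}, the minimax squared
error over the unit $\ell_1$-ball of $\R^p$ with noise variance $1/n$. In this
sense positive definiteness and the sign constraints together act like an
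$\ell_1$-constraint of radius one on each row.

\medskip\noindent\textbf{Open questions.}
When $p^2/n$ has a finite positive limit, we have found the order of the minimax
risk but not its constant. We have not determined its growth when $n\ll\log p$.
In view of Theorem~\ref{thm-diag}, it would also be useful to have a tuning-free
estimator that keeps the constant $1/2$ and has smaller risk at sparse matrices.

\section{Proofs}\label{sec-proofs}

The letters $c,C$ denote positive universal constants that may change from line to
line, and $c_1$ is taken sufficiently large. Inequalities $\le$ between matrices
are entrywise. We write $\|\cdot\|$ for the Euclidean or operator norm and
$\|\cdot\|_F$ for the Frobenius norm. For a symmetric matrix $F$ and a subspace
$V$, let
\[
\|F\|_V:=\sup\{|u^\TT Fu|:u\in V,\ \|u\|\le1\}.
\]
Then $|u^\TT Fu'|\le\|F\|_V\|u\|\|u'\|$ for $u,u'\in V$. Let $\cE$ be the family of
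subsets of $[p]=\{1,\dots,p\}$ of size one or two, so $|\cE|\le p^2$. Put
\[
h:=n\lambda^2=\log(1+p^2/n),\qquad\text{so that}\qquad \ee^{-h/2}\le\sqrt n/p.
\]

We work in whitened coordinates. With $\mathbf e_i$ the standard basis vectors, set
\[
x_i:=(\Sigma^*)^{1/2}\mathbf e_i,\qquad
\Omega:=(\Sigma^*)^{1/2}\hT(\Sigma^*)^{1/2},\qquad
G:=I-(\Sigma^*)^{-1/2}S(\Sigma^*)^{-1/2},
\]
and
\[
\hL:=L(\hT,\Theta^*)=L(\Omega,I),\qquad
\mathcal X_e:=\spn\{x_i:i\in e\},\qquad
\delta:=\max_{e\in\cE}\|G\|_{\mathcal X_e}.
\]
The matrix $n(I-G)$ is standard Wishart. Hence, for a deterministic subspace $V$
of dimension $k$ and $t>0$,
\begin{equation}\label{eq-wishart}
\PP\left\{\|G\|_V>C\Big(\sqrt{\tfrac{k+t}{n}}+\tfrac{k+t}{n}\Big)\right\}\le2\ee^{-t}
\end{equation}
\citep[Theorem~4.6.1]{Ver18}.

\subsection{Proofs of Proposition~\ref{prop-mis} and the upper bound in Theorem~\ref{thm-rate}}

We start from two known facts. The first is the set of optimality conditions for
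\eqref{eq-mle} \citep{SH15,LUZ19}:
\begin{equation}\label{eq-kkt}
\hS\ge S,\qquad \hS_{ij}=S_{ij}\ \text{ whenever }\hT_{ij}\ne0.
\end{equation}
In particular $\hS$ and $S$ have the same diagonal, and therefore
\begin{equation}\label{eq-kkt2}
\ip{\hT}{S}=p,\qquad \ip{\Theta}{\hS}\le\ip{\Theta}{S}\quad\text{for all }\Theta\in\M.
\end{equation}
The second is that $M$-matrices have factor width at most two \citep{BCPT05}. If
$\Theta\in\M$, then $\Theta^{-1}\ge0$ \citep[Chapter~6]{BP94}, so
$z=\Theta^{-1}\mathbf 1$ has positive entries. Comparing entries gives
\begin{equation}\label{eq-factor}
\Theta=\sum_{e\in\cE}v_ev_e^\TT,\qquad
v_{\{i\}}=\frac{\mathbf e_i}{\sqrt{z_i}},\qquad
v_{\{i,j\}}=\sqrt{-\Theta_{ij}z_iz_j}\,\Big(\frac{\mathbf e_i}{z_i}-\frac{\mathbf e_j}{z_j}\Big)\quad(i<j).
\end{equation}
Applying the definition of $\delta$ to each term, we obtain
\begin{equation}\label{eq-relative}
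|\ip{\Theta}{S-\Sigma^*}|\le\delta\,\ip{\Theta}{\Sigma^*}\quad\text{for all }\Theta\in\M.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop-mis}]
The relations \eqref{eq-kkt2} also hold with $(\Theta^\bullet,\Sigma^*)$ in place of
$(\hT,S)$. If $\delta\le1/2$, then by \eqref{eq-relative},
\[
\ip{\hT}{(\Theta^\bullet)^{-1}}\le\ip{\hT}{\Sigma^*}\le\frac p{1-\delta},
\qquad
\ip{\Theta^\bullet}{\hS}\le\ip{\Theta^\bullet}{S}\le(1+\delta)p.
\]
Hence $L(\hT,\Theta^\bullet)\le3\delta/2$. Now use \eqref{eq-wishart}, with
$t+2\log p$ in place of $t$, and a union bound over $\cE$.
\end{proof}

From now on $\Theta^*\in\M$. Theorem~\ref{thm-rate} requires three lemmas.

\begin{lemma}\label{lem-basic}
We have $\Omega=\sum_{e\in\cE}u_eu_e^\TT$, where $u_e\in\mathcal X_e$ and each
$u_{\{i,j\}}$ has the form $\alpha x_i-\beta x_j$ with $\alpha\beta\ge0$. Moreover:
\begin{enumerate}
\item[(a)] $2p\hL\le\ip{G}{\Omega-I}$.
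\item[(b)] If $\delta\le1/2$, then $\hL\le3\delta/2$, $\tr\Omega\le p/(1-\delta)$, and
$\|u_e\|^2\le2$ for all $e$.
\item[(c)] If $n\ge c_1\log p$, then $\E\hL^2\le C(\log p)/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eq-factor} to $\hT$ and put $u_e=(\Sigma^*)^{1/2}v_e$. By
\eqref{eq-kkt2}, $\ip{\hT}{\Sigma^*}-p=\ip{G}{\Omega}$ and
$\ip{\Theta^*}{\hS}-p\le-\tr G$. Adding these gives (a).

The first two claims in (b) were shown in the preceding proof. By \eqref{eq-kkt}
and $v_ev_e^\TT\preceq\hT$,
\[
(1-\delta)\|u_e\|^2\le v_e^\TT Sv_e=v_e^\TT\hS v_e\le1,
\]
which gives the third.

For (c), let $\mu_e$ be the least eigenvalue of the compression of $I-G$ to
$\mathcal X_e$, and let $\mu=\min_e\mu_e$. Then $p=\ip{I-G}{\Omega}\ge\mu\tr\Omega$.
With \eqref{eq-kkt2} and \eqref{eq-relative}, this gives $2\hL\le\mu^{-1}+\delta$.
Each $\mu_e^{-1}$ is at most the trace of the inverse compression, whose diagonal
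entries are distributed as $n/\chi^2_{n-|e|+1}$. So $\E\mu^{-4}\le Cp^2$ for
$n\ge10$. By \eqref{eq-wishart}, $\E\delta^2\le C(\log p)/n$ and
$\PP(\delta>1/2)\le2p^2\ee^{-cn}$. Part (b) and the Cauchy--Schwarz inequality now
give
\[
\E\hL^2\le C\,\E\delta^2+(\E\mu^{-4})^{1/2}\,\PP(\delta>1/2)^{1/2}
\le C\frac{\log p}n+Cp^2\ee^{-cn}\le C\frac{\log p}{n}.\qedhere
\]
\end{proof}

The loss grows only linearly in the large eigenvalues of $\Omega$, so we treat
those separately.

\begin{lemma}\label{lem-split}
Let $\Omega_1$ be obtained from $\Omega$ by replacing each eigenvalue $\omega$ with
$(\omega-2)_+$. Then $\Omega\preceq2I+\Omega_1$ and $\tr\Omega_1\le2p\hL$. For every
symmetric $M$,
\begin{equation}\label{eq-split}
|\ip{M}{\Omega-I}|\le2\|M\|_F\sqrt{p\hL}+2p\hL\,\|M\|.
\end{equation}
The same bound holds for $|\ip{M}{\Omega^{-1}-I}|$.
\end{lemma}

\begin{proof}
For $\omega>0$ we have $(\omega-2)_+\le(\omega-1)^2/\omega$ and
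$(\min(\omega,2)-1)^2\le2(\omega-1)^2/\omega$. By \eqref{eq-eig}, it follows that
$\tr\Omega_1\le2p\hL$ and $\|\Omega-\Omega_1-I\|_F^2\le4p\hL$. Pairing $M$ with these
two pieces gives \eqref{eq-split}. The last claim holds because
$L(\Omega^{-1},I)=\hL$.
\end{proof}

When $p$ is close to $\sqrt n$, a maximum over all pairs of variables is too large.
The third lemma replaces $G$ with a nearby matrix that satisfies prescribed
bounds. Projecting a Gaussian vector onto an intersection of slabs, whose measure
is bounded by \v Sid\'ak's lemma, is a device from discrepancy theory
\citep{Gia97,Rot17}. We use two facts about a standard Gaussian vector $g$ and a
closed convex set $\cK=-\cK$. First,
\begin{equation}\label{eq-sidak}
\PP\{g\in\cK,\ |\ip{g}{w}|\le t\}\ge\PP\{g\in\cK\}\,\PP\{|\ip{g}{w}|\le t\}
\end{equation}
for every vector $w$ and $t>0$ \citep{Kha67,Sid67}. Second,
\begin{equation}\label{eq-talagrand}
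\E\dist(g,\cK)^2\le2\log\frac1{\PP\{g\in\cK\}}.
\end{equation}
This is the inequality $W_2^2\le2\,\mathrm{KL}$ of \citet{Tal96}, applied to the law
of $g$ conditioned on $\cK$.

\begin{lemma}\label{lem-correct}
Suppose $\sqrt n\le p\le n^{2/3}$ and $n\ge c_1\log p$. Let $(b_k,b_k',s_k)$ be
finitely many deterministic triples with $\|b_k\|,\|b_k'\|\le1$ and
$s_k\ge\sqrt{\log2}$. There is a random symmetric matrix $F$ such that
\begin{equation}\label{eq-slabs}
|b_k^\TT Fb_k'|\le s_k\sqrt{\frac{1+\ip{b_k}{b_k'}^2}{n}}\quad\text{for all }k
\end{equation}
and
\begin{equation}\label{eq-correct}
\E\hL\le\frac{\E\ip{F}{\Omega}_+}{2p}+\frac C{\sqrt n}+C\sqrt{\kappa\,\E\hL},
\qquad
\kappa:=n^{-2/3}+\frac1{np}\sum_k\ee^{-s_k^2/2}.
\end{equation}
\end{lemma}

\begin{proof}
We first couple $G$ with a Gaussian matrix. Bartlett's decomposition gives
\[
n(I-G)=(\sqrt nI+Z+N)(\sqrt nI+Z+N)^\TT,
\]
where $N$ is strictly lower triangular with independent $\cN(0,1)$ entries, and $Z$
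is diagonal with $\sqrt n+Z_{ii}\sim\chi_{n-i+1}$. Thus
\[
G=-\frac{N+N^\TT+2Z}{\sqrt n}-\frac{(N+Z)(N+Z)^\TT}{n}.
\]
Let $\Gamma$ be the sum of $-(N+N^\TT)/\sqrt n$ and an independent diagonal matrix
with independent $\cN(0,2/n)$ entries. Then $\sqrt{n/2}\,\Gamma$ is a standard
Gaussian vector in the space of symmetric matrices with the Frobenius norm. Since
$|Z_{ii}|\le|(\sqrt n+Z_{ii})^2-n|/\sqrt n$, we have $\E Z_{ii}^4\le C(1+p^4/n^2)$.
Also $\E\|NN^\TT\|_F^2\le Cp^3$, and the triangle inequality for the Schatten
$4$-norm gives $\|(N+Z)(N+Z)^\TT\|_F^2\le8\|NN^\TT\|_F^2+8\sum_iZ_{ii}^4$. Therefore
\[
\E\|G-\Gamma\|_F^2\le C\Big(\frac pn+\frac{p^3}{n^2}\Big)\le Cp\,n^{-2/3}.
\]

Let $\cK_0$ be the set of symmetric $F$ with
$\max(\|F\|,|\tr F|)\le C_0\sqrt{p/n}$. We have $\E\|\Gamma\|\le C\sqrt{p/n}$ and
$\Var(\tr\Gamma)=2p/n$. So we can choose a universal $C_0$ for which
$\PP(\Gamma\in\cK_0)\ge1/2$ and, by \eqref{eq-wishart},
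$\PP(\|G\|>C_0\sqrt{p/n})\le2\ee^{-p}$. Let $\cK$ consist of the matrices in $\cK_0$
that satisfy \eqref{eq-slabs}, and let $F$ be the Frobenius projection of $G$ onto
$\cK$.

The variance of $b_k^\TT\Gamma b_k'$ is at most $(1+\ip{b_k}{b_k'}^2)/n$. So $\Gamma$
violates the $k$th constraint with probability at most
$\ee^{-s_k^2/2}\le2^{-1/2}$. Since $-\log(1-x)\le2x$ on $[0,2^{-1/2}]$, repeated use
of \eqref{eq-sidak} gives
\[
-\log\PP(\Gamma\in\cK)\le\log2+2\sum_k\ee^{-s_k^2/2}.
\]
By \eqref{eq-talagrand} and the coupling, $\E\|G-F\|_F^2\le Cp\kappa$.

On the event $\|G\|\le C_0\sqrt{p/n}$ we have $\|G-F\|\le2C_0n^{-1/6}$. There,
Lemma~\ref{lem-basic}(a) and \eqref{eq-split} with $M=G-F$ yield
\[
2p\hL\le\ip{F}{\Omega}+C_0\sqrt{p/n}+2\|G-F\|_F\sqrt{p\hL}+4C_0n^{-1/6}p\hL.
\]
Divide by $2p$ and take expectations over this event. By
Lemma~\ref{lem-basic}(c), both $n^{-1/6}\E\hL$ and the contribution to $\E\hL$ of
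the complementary event are at most $C/\sqrt n$. The Cauchy--Schwarz inequality
gives \eqref{eq-correct}.
\end{proof}

To \emph{constrain a subspace $V$ at level $s$}, where $\dim V\le4$, will mean to
include in Lemma~\ref{lem-correct} the triples $(b,b',s)$ with $b,b'$ ranging over
an orthonormal basis of $V$. This uses at most $16$ triples and ensures that
$\|F\|_V\le6s/\sqrt n$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-rate}]
If $p>n^{2/3}$, then $p^2/n\ge\sqrt p$, so $\log p\le2h$ and
Lemma~\ref{lem-basic}(c) suffices.

If $p<\sqrt n$, then $\|G\|\le1/2$ with probability at least $1-2\ee^{-cn}$. On that
event, Lemma~\ref{lem-basic}(a) and \eqref{eq-split} give $p\hL\le4\|G\|_F^2$. We
have $\E\|G\|_F^2=p(p+1)/n$. Using Lemma~\ref{lem-basic}(c) on the complement, we
get $\E\hL\le Cp/n\le C\lambda$.

If $\sqrt n\le p\le n^{2/3}$, constrain every $\mathcal X_e$ at level $\sqrt h$. Then
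$\kappa\le C/\sqrt n\le C\lambda$ and
\[
\ip{F}{\Omega}=\sum_eu_e^\TT Fu_e\le6\lambda\tr\Omega\le12p\lambda(1+\hL).
\]
Since $\E\hL\le C$ by Lemma~\ref{lem-basic}(c), inequality \eqref{eq-correct} gives
$\E\hL\le C\lambda+C(\lambda\E\hL)^{1/2}$. Hence $\E\hL\le C\lambda$.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm-constant}}

For $U\subset[p]$, let $\Sigma^U$ be the conditional covariance matrix of a
$\cN(0,\Sigma^*)$ vector given its coordinates in $U$. It equals
$(\Theta^*_{U^cU^c})^{-1}$ on $U^c\times U^c$ and vanishes elsewhere. Let $R^U$ be
the corresponding correlation matrix on $U^c\times U^c$, also extended by zero.

Conditioning on randomly chosen coordinates to reduce average correlation is a
known technique, often called pinning \citep{Mon08,RT12}. Conditioning arguments
for totally positive Gaussian vectors also appear in \citet{KKMM20}. The version
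we need bounds every row sum, with no dependence on $p$ or on the condition number
of $\Sigma^*$. We derive it from the classical random walk representation of the
covariance.

\begin{lemma}\label{lem-pin}
Let $\Theta^*\in\M$. If $U\subset U'$, then $0\le R^{U'}\le R^U$. For every
$\varepsilon\in(0,1)$ there is a set $U$ with
\[
|U|\le2\varepsilon p\qquad\text{and}\qquad\max_i\sum_jR^U_{ij}\le\varepsilon^{-2}.
\]
\end{lemma}

\begin{proof}
Rescaling the variables does not change $R^U$. Multiplying $\Theta^*$ on both sides
by $\diag(\Sigma^*\mathbf 1)$, we may therefore assume that its row sums are
positive. Define $P_{ii}=0$ and $P_{ij}=-\Theta^*_{ij}/\Theta^*_{ii}$ for $i\ne j$.
This matrix is nonnegative with row sums less than one, so it is the transition
matrix of a Markov chain with killing.

For $i,j\notin U$, the Neumann series gives
$\Sigma^U_{ij}\Theta^*_{jj}=\sum_{m\ge0}[(P_{U^cU^c})^m]_{ij}$. This is the expected
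number of visits to $j$ before entering $U$, for the chain started at $i$. By the
strong Markov property,
\[
Q^U_{ij}:=\PP_i\{\text{the chain visits $j$ strictly before any visit to }U\}
=\Sigma^U_{ij}/\Sigma^U_{jj}.
\]
Time zero counts as a visit, so $Q^U_{ij}=0$ if $i$ or $j$ is in $U$. Thus
$R^U_{ij}=(Q^U_{ij}Q^U_{ji})^{1/2}$ for all $i,j$. The first claim follows because
$Q^U$ decreases as $U$ grows.

Let $U_0$ contain each index independently with probability $\varepsilon$. The sum
$\sum_jQ^{U_0}_{ij}$ is the expected number of distinct states visited before
entering $U_0$. For a fixed trajectory, the first $k$ distinct states all avoid
$U_0$ with probability $(1-\varepsilon)^k$. Hence
$\E\sum_jQ^{U_0}_{ij}\le1/\varepsilon$. Since
$R^{U_0}_{ij}\le(Q^{U_0}_{ij}+Q^{U_0}_{ji})/2$, we get
$\E\sum_{i,j}R^{U_0}_{ij}\le p/\varepsilon$.

Let $U_1$ index the rows of $R^{U_0}$ whose sums exceed $\varepsilon^{-2}$. Then
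$\E|U_1|\le\varepsilon p$, so some realization of $U=U_0\cup U_1$ has at most
$2\varepsilon p$ elements. By the first claim, it has the required row sums.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-constant}]
Under \eqref{eq-regime} we have $\lambda\sim\sqrt{\log(p^2/n)/n}$, $\lambda\to0$,
$h\to\infty$ and $p\lambda\to\infty$. Take any sequence $\Theta^*\in\M$ and fix
$\eta\in(0,1/4)$. It suffices to show that
\begin{equation}\label{eq-goal}
\limsup\ \E\hL/\lambda\le\tfrac12+C\eta.
\end{equation}
The $O(\cdot)$ and $o(\cdot)$ terms below may depend on $\eta$, but $C$ does not. Put
\[
K:=\eta^{-4},\qquad\rho:=\eta/K^2,\qquad\cA:=\{\delta\le\rho/K\}.
\]
By \eqref{eq-wishart}, $\PP(\cA)\to1$. On $\cA$, Lemmas~\ref{lem-basic}
and~\ref{lem-split} give
\begin{equation}\label{eq-onA}
\max_e\|u_e\|^2\le2,\qquad\tr\Omega\le\frac p{1-\rho},\qquad\tr\Omega_1\le\frac{3\rho p}K.
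\end{equation}

\medskip\noindent\emph{Step 1: conditioning.}
Take $U$ from Lemma~\ref{lem-pin} with $\varepsilon=\eta^2$, and write $R=R^U$. The
row sums of $R$ are at most $K$, so $\|R\|\le K$. Let $\Pi$ be the orthogonal
projection onto $\spn\{x_i:i\in U\}$ and let $\Pi^\perp=I-\Pi$. Then
$\ip{\Pi^\perp x_i}{\Pi^\perp x_j}=\Sigma^U_{ij}$. Set
$y_i=\Pi^\perp x_i/\|\Pi^\perp x_i\|$ for $i\notin U$ and $y_i=0$ for $i\in U$. The
matrix $Y$ with columns $y_i$ satisfies $Y^\TT Y=R$. For $e\in\cE$, define
\[
T_e:=\spn\{y_i:i\in e\},\qquad V_e:=\spn\{\Pi x_i,\Pi^\perp x_i:i\in e\}.
\]
The space $V_e$ has dimension at most four and contains $T_e$ and $\mathcal X_e$.
Let $H\subset\cE$ consist of all singletons and all pairs with $R_{ij}>\rho$. Then
$|H|\le p+Kp/\rho=O(p)$. Call the remaining pairs \emph{light}. All these objects
are deterministic.

We will need the bound
\begin{equation}\label{eq-local}
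|\ip{u}{y_k}|\le\|u\|\sum_{i\in e}R_{ik}\qquad\text{for }u\in T_e,\ k\in[p].
\end{equation}
It is immediate unless $e=\{i,j\}$ is a pair and $i,j,k\notin U$. In that case, put
$U'=U\cup\{i\}$. Let $w$ be the normalized component of $y_j$ orthogonal to $y_i$,
so that $y_i,w$ is an orthonormal basis of $T_e$. By Lemma~\ref{lem-pin} and
$\Sigma^{U'}_{kk}\le\Sigma^U_{kk}$,
\[
0\le\ip{w}{y_k}=\frac{\Sigma^{U'}_{jk}}{(\Sigma^{U'}_{jj}\Sigma^U_{kk})^{1/2}}\le R^{U'}_{jk}\le R_{jk}.
\]
Expanding $u$ in this basis proves \eqref{eq-local}.

\medskip\noindent\emph{Step 2: reduction to the light pairs.}
In this step we work on $\cA$. Let $\bar u_e=\Pi^\perp u_e\in T_e$. For a light pair,
\[
\bar u_{\{i,j\}}=\pm(a_{ij}y_i-a_{ji}y_j)\quad\text{with }a_{ij},a_{ji}\ge0.
\]
We take $a_{ij}=0$ if $i\in U$, and also if $\{i,j\}\in H$. With
$W_{ij}:=a_{ij}a_{ji}$ and $D_i:=\sum_ja_{ij}^2$,
\begin{equation}\label{eq-decomp}
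\Pi^\perp\Omega\Pi^\perp=\sum_{e\in H}\bar u_e\bar u_e^\TT+\sum_iD_iy_iy_i^\TT-\sum_{i,j}W_{ij}y_iy_j^\TT.
\end{equation}
Each light pair has $\|\bar u_{\{i,j\}}\|^2\ge(1-\rho)(a_{ij}^2+a_{ji}^2)$, so
\begin{equation}\label{eq-mass}
\sum_{i,j}W_{ij}\le\sum_iD_i\le\frac{\tr\Omega}{1-\rho}\le(1+\eta)p.
\end{equation}
It also has
$\ip{u_{\{i,j\}}}{y_i}^2=(a_{ij}-a_{ji}R_{ij})^2\ge a_{ij}^2-2\rho W_{ij}$. Summing
over $j$ gives
\[
D_i\le y_i^\TT\Omega y_i+2\rho\sum_jW_{ij}\le2+y_i^\TT\Omega_1y_i+2\rho\sum_jW_{ij}.
\]
Since $\sum_iy_i^\TT\Omega_1y_i\le\|R\|\tr\Omega_1\le3\rho p$, we obtain
\begin{equation}\label{eq-load}
\sum_i(D_i-2)_+\le6\rho p.
\end{equation}

For symmetric $F$, put $\Phi(F):=\sum_{i,j}W_{ij}\,y_i^\TT Fy_j$. Since $H$ contains
the singletons, \eqref{eq-onA}, \eqref{eq-decomp} and \eqref{eq-load} give
\begin{equation}\label{eq-red1}
\ip{F}{\Pi^\perp\Omega\Pi^\perp}+\Phi(F)\le4\sum_{e\in H}\|F\|_{T_e}+6\rho p\max_i|y_i^\TT Fy_i|.
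\end{equation}
Suppose also that $\|F\|_{V_e}\le\tau$ for all $e\in\cE$. Then
\[
|u_e^\TT Fu_e-\bar u_e^\TT F\bar u_e|=|(\Pi u_e)^\TT F(u_e+\bar u_e)|\le2\tau\|\Pi u_e\|\|u_e\|.
\]
We have $\sum_e\|\Pi u_e\|^2=\tr(\Pi\Omega)\le2|U|+\tr\Omega_1\le5\eta^2p$. Sum over
$e$, apply the Cauchy--Schwarz inequality and use \eqref{eq-red1} to get
\begin{equation}\label{eq-red2}
\ip{F}{\Omega}\le-\Phi(F)+4\sum_{e\in H}\|F\|_{T_e}+C\eta p\tau.
\end{equation}
Both inequalities hold pointwise on $\cA$, so $F$ may depend on the data. By passing
to subsequences, we may now assume that $p\le n^{2/3}$ for all $n$ or that
$p>n^{2/3}$ for all $n$.

\medskip\noindent\emph{Step 3: the case $p\le n^{2/3}$.}
Apply Lemma~\ref{lem-correct} with three groups of constraints. Constrain each $V_e$
at level $\sqrt h$, constrain $T_e$ at level $1$ for each $e\in H$, and include the
triple $(y_i,y_j,\sqrt h)$ for each light pair. Then
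\[
\kappa\le\frac C{\sqrt n}+\frac{C|H|}{np}=o(\lambda).
\]
The resulting $F$ has $\|F\|_{V_e}\le6\lambda$ for all $e$, and
$|y_i^\TT Fy_j|\le\lambda\sqrt{1+\rho^2}$ for light pairs. On $\cA$,
\eqref{eq-mass} and \eqref{eq-red2} give
\[
\ip{F}{\Omega}\le(1+C\eta)p\lambda+\frac{24|H|}{\sqrt n}=(1+C\eta+o(1))\,p\lambda.
\]
Off $\cA$ we still have $\ip{F}{\Omega}\le12p\lambda(1+\hL)$. By
Lemma~\ref{lem-basic}(c), this contributes $o(p\lambda)$ to $\E\ip{F}{\Omega}_+$.
Since $\E\hL\le c_3\lambda$, the last two terms in \eqref{eq-correct} are
$o(\lambda)$. This proves \eqref{eq-goal}.

\medskip\noindent\emph{Step 4: the case $p>n^{2/3}$.}
Now $\log p\le2h$. By \eqref{eq-wishart}, for $\tau=C\lambda$ with $C$ large enough,
the event
\[
\cA':=\cA\cap\Big\{\max_e\|G\|_{V_e}\le\tau\Big\}
\]
has probability tending to one. On it, $\hL\le3\tau/2$. The pointwise inequalities
in this step are asserted on $\cA'$, while expectations are unconditional.

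Put $\xi_{ij}=-y_i^\TT Gy_j$. Define $B_{ij}=(\xi_{ij}-(1+\eta)\lambda)_+$ for light
pairs and $B_{ij}=0$ otherwise. Then $0\le B_{ij}\le\tau$, and $B_{ij}=0$ if $i$ or
$j$ is in $U$. We have $\E\|G\|_{T_e}\le C/\sqrt n$ and $\E(\tr G)^2=2p/n$. So
Lemma~\ref{lem-basic}(a), \eqref{eq-mass} and \eqref{eq-red2} with $F=G$ give
\begin{equation}\label{eq-almost}
2p\hL\le(1+C\eta)p\lambda+\ip{W}{B}+o_P(p\lambda).
\end{equation}
It remains to show that the fitted weights $W$ cannot concentrate on the large
entries of $B$.

We first bound the moments of $B$. If $g,g'$ are jointly normal, standardized, and
have correlation $r$, then as $s\to0$, uniformly in $r$,
\[
\log\E\,\ee^{s(gg'-r)}=-sr-\tfrac12\log\big[(1-s(1+r))(1+s(1-r))\big]
=\tfrac12(1+r^2)s^2+O(s^3).
\]
For a light pair outside $U$, $n\xi_{ij}$ is a sum of $n$ independent copies of
$gg'-r$ with $0\le r\le\rho$. Taking $s=\lambda$, we get for large $n$
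\[
\E\exp\{n\lambda(\xi_{ij}-(1+\eta)\lambda)\}\le\ee^{-h/2}\le\sqrt n/p.
\]
Since $x_+\le\ee^x$ and $x_+^2\le2\ee^x$, it follows that for all $i,j$,
\begin{equation}\label{eq-Bmoments}
\E B_{ij}\le\frac1{p\sqrt h},\qquad\E B_{ij}^2\le\frac{2\lambda}{p\,h^{3/2}}.
\end{equation}

Let $J=\{i:\sum_jB_{ij}>\eta/K\}$. By \eqref{eq-Bmoments}, $\E|J|=o(p)$. Let $B'$ be
$B$ with the rows and columns in $J$ set to zero, so that $\|B'\|\le\eta/K$. By
\eqref{eq-load}, $\sum_{i\in J}D_i\le2|J|+6\rho p$. Therefore
\begin{equation}\label{eq-badrows}
\ip{W}{B-B'}\le2\tau\sum_{i\in J}\sum_ja_{ij}a_{ji}
\le2\tau\Big(\sum_{i\in J}D_i\Big)^{1/2}\Big(\sum_jD_j\Big)^{1/2}
\le C\eta p\lambda+o_P(p\lambda).
\end{equation}

To bound $\ip{W}{B'}$, we apply \eqref{eq-red1} to the matrix $M:=YB'Y^\TT$. It
satisfies $M=\Pi^\perp M\Pi^\perp$ and $Y^\TT MY=RB'R$. Both $R$ and $B'$ are
entrywise nonnegative, and $R_{ii}=1$ for $i\notin U$. Hence
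\[
B'_{ij}\le y_i^\TT My_j\le K^2\tau,\qquad\tr M=\ip{B'}{R}\ge0.
\]
Since $\|Y\|^2\le K$, we also have $\|M\|\le\eta$ and, by \eqref{eq-Bmoments},
$\|M\|_F^2\le K^2\|B\|_F^2=o_P(p\lambda)$. By \eqref{eq-local},
\[
\|M\|_{T_e}\le\sum_{i,j\in e}(RBR)_{ij},
\]
and the right side has expectation at most $4K^2/(p\sqrt h)$. Thus
$\sum_{e\in H}\|M\|_{T_e}=o_P(1)$. Now \eqref{eq-red1} and \eqref{eq-split} yield
\begin{align*}
\ip{W}{B'}\le\Phi(M)
&\le-\ip{M}{\Omega-I}+6\rho K^2p\tau+o_P(1)\\
&\le2\|M\|_F\sqrt{p\hL}+2\eta p\hL+6\eta p\tau+o_P(1)\\
&\le C\eta p\lambda+o_P(p\lambda).
\end{align*}
Together with \eqref{eq-almost} and \eqref{eq-badrows}, this shows that
$\hL/\lambda\le\frac12+C\eta$ with probability tending to one. Finally,
$\E(\hL/\lambda)^2\le C$ by Lemma~\ref{lem-basic}(c), and \eqref{eq-goal} follows.
\end{proof}

\subsection{Proofs of the lower bounds in Theorems~\ref{thm-rate} and~\ref{thm-constant}}

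We first compare the loss with squared Frobenius distances. Scalar functions act
on symmetric matrices through their eigenvalues.

\begin{lemma}\label{lem-frob}
For $\breve\Theta,\Theta\succ0$, we have
$2pL(\breve\Theta,\Theta)\ge\|\log\breve\Theta-\log\Theta\|_F^2$. If
$\Theta\preceq2I$, then also
$2pL(\breve\Theta,\Theta)\ge\frac14\|\min(\breve\Theta,2)-\Theta\|_F^2$.
\end{lemma}

\begin{proof}
Let $(\mu_j,\phi_j)$ and $(\nu_k,\psi_k)$ be orthonormal eigensystems of
$\breve\Theta$ and $\Theta$, and put $m_{jk}=\ip{\phi_j}{\psi_k}^2$. For any function
$f$,
\[
2pL(\breve\Theta,\Theta)=\sum_{j,k}m_{jk}\frac{(\mu_j-\nu_k)^2}{\mu_j\nu_k},
\qquad
\|f(\breve\Theta)-f(\Theta)\|_F^2=\sum_{j,k}m_{jk}(f(\mu_j)-f(\nu_k))^2.
\]
The quantity $(\mu-\nu)^2/(\mu\nu)=2\cosh(\log(\mu/\nu))-2$ is at least
$\log^2(\mu/\nu)$. It increases in $\mu$ for $\mu\ge\nu$, so for $\nu\le2$ it is also
at least $(\min(\mu,2)-\nu)^2/4$.
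\end{proof}

Our prior is a matrix version of the sparse two-point priors of \citet{DJ94}. Fix
$a>0$ and $\varepsilon,q\in(0,1/2]$, and let $\Delta=(1-\varepsilon)/a$. Let $A$ be
the adjacency matrix of an Erd\H os--R\'enyi graph on $[p]$ with edge probability
$q$, conditioned on all degrees being at most $\Delta$. Set $\Theta^*=I-aA$. Since
$\|aA\|\le1-\varepsilon$, we have $\Theta^*\in\M$ and $\Theta^*\preceq2I$. For
$m\ge1$, the entries of $(aA)^m$ are at most $a(1-\varepsilon)^{m-1}$, so
\begin{equation}\label{eq-entries}
0\le(\Sigma^*-I)_{ij}\le a/\varepsilon\qquad\text{for all }i,j.
\end{equation}

Call a pair \emph{free} if each of its endpoints has at most $\Delta-1$ edges other
than the pair itself. Given all the other edges, a pair is present with
probability $q$ if it is free, and with probability zero otherwise. By revealing
edges one at a time, we can therefore couple $A$ as a subgraph of the
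unconditioned Erd\H os--R\'enyi graph.

\begin{lemma}\label{lem-bayes}
Let $\beta=\PP\{\mathrm{Bin}(p,q)>\Delta-1\}$ and
$b=na^2[(1+a/\varepsilon)^2+(a/\varepsilon)^2]$. Under this prior, for every
matrix-valued statistic $T$ and every $z>1$,
\[
\E\|T-aA\|_F^2\ge a^2p(p-1)\,q(1-q)\,\frac{(1-2\beta)(1-z^{-2})}{1+q\exp(b/2+z\sqrt b)}.
\]
\end{lemma}

\begin{proof}
Fix $i\ne j$ and reveal all edges other than $\{i,j\}$. This can only decrease the
Bayes risk for estimating $A_{ij}$. By the coupling, the pair is free with
probability at least $1-2\beta$. Suppose it is free. Let $f_0,f_1$ be the densities
of $X$ when $A_{ij}=0,1$, and let $\Lambda=f_1/f_0$. The Bayes risk for $A_{ij}$ in
squared error is
\[
\int\frac{q(1-q)f_0f_1}{(1-q)f_0+qf_1}\ge q(1-q)\,\E_{f_1}\frac1{1+q\Lambda}.
\]
Letting $\Theta^*_{ij}=\Theta^*_{ji}=-s$ for $s\in[0,a]$ gives an exponential family
that joins $f_0$ to $f_1$, with sufficient statistic $\sum_kX_{ki}X_{kj}$. Its
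log-partition function $\psi$ satisfies
$\psi''=n(\Sigma^*_{ii}\Sigma^*_{jj}+(\Sigma^*_{ij})^2)$. The bound
\eqref{eq-entries} holds along the whole family, so $\psi''\le b/a^2$. Under $f_1$,
therefore, $\log\Lambda$ has mean $\int_0^as\psi''(s)\,ds\le b/2$ and variance
$a^2\psi''(a)\le b$. By Chebyshev's inequality, $\log\Lambda\le b/2+z\sqrt b$ with
probability at least $1-z^{-2}$. Summing over $i\ne j$ completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm-rate}]
Take
\[
\varepsilon=\frac12,\qquad z=2,\qquad a=\frac14\sqrt{\frac{1+h}n},\qquad
q=\min\Big(\frac12,\frac1{16ap}\Big).
\]
For $c_1$ large we have $a\le1/16$. Then $\Delta-1\ge1/(4a)$, so $\beta\le1/4$ by
Markov's inequality. Also $b\le(1+h)/8$, so $b/2+2\sqrt b\le3b/2+1\le2+h/2$. Finally,
$q\le\min(1/2,\sqrt n/(4p))\le\ee^{-h/2}$. The denominator in Lemma~\ref{lem-bayes} is
thus at most $1+\ee^2$. Take $T=I-\min(\breve\Theta,2)$. By Lemma~\ref{lem-frob}, the
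Bayes risk of any $\breve\Theta$ satisfies
\[
\E L(\breve\Theta,\Theta^*)\ge c\,a^2pq\ge c\min(p/n,\lambda)=c\lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm-constant}]
Fix $\varepsilon\in(0,1/4)$ and take
\[
a=(1-\varepsilon)\lambda,\qquad q=\frac{1-2\varepsilon}{ap},\qquad z=h^{1/4}.
\]
Then $a\to0$ and $q\to0$. Also $pq\to\infty$, and $pq/\Delta$ is a constant less than
one, so $\beta\to0$. For large $n$ we have $q\le1/(p\lambda)\le\ee^{-h/2}$, while
$b=((1-\varepsilon)^2+o(1))h$. Hence $q\exp(b/2+z\sqrt b)\to0$.
Lemma~\ref{lem-bayes} with $T=-\log\breve\Theta$ gives, uniformly over estimators,
\[
\E\|\log\breve\Theta+aA\|_F^2\ge(1-2\varepsilon-o(1))\,ap.
\]

We have $|\log(1-x)+x|\le x^2/\varepsilon$ for $|x|\le1-\varepsilon$. Counting closed
walks of length four in the unconditioned graph gives
\[
\E\|\log\Theta^*+aA\|_F^2\le\frac{a^4}{\varepsilon^2}\E\tr A^4
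\le\frac{a^4(p^2q+2p^3q^2+p^4q^4)}{\varepsilon^2}
\le\frac{pa^3+2pa^2+1}{\varepsilon^2}=o(ap).
\]
By Lemma~\ref{lem-frob} and the triangle inequality in $L^2$,
\[
\E L(\breve\Theta,\Theta^*)\ge(1-2\varepsilon-o(1))(1-\varepsilon)\frac\lambda2.
\]
Since $\varepsilon$ is arbitrary, $\liminf\risk(n,p)/\lambda\ge1/2$. By
\eqref{eq-entries}, $\gamma(\Sigma^*)\to1$ uniformly over the support of the prior.
The bound therefore also holds under the restriction $\gamma(\Sigma^*)\le\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-diag}}

\begin{proof}[Proof of Theorem~\ref{thm-diag}]
The MLE is equivariant and the loss is invariant under rescaling of the variables.
We may therefore take $\Sigma^*=I$, so that $\hS=\Omega^{-1}$. Fix
$\varepsilon\in(0,1)$ and let $t=(1-\varepsilon)\lambda$. Consider the graph that
joins $i\ne j$ when the sample correlation $r_{ij}=S_{ij}/\sqrt{S_{ii}S_{jj}}$
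exceeds $t$.

By rotational invariance, for fixed $i$ the variables $r_{ij}$, $j\ne i$, are
independent. Each is distributed as $g/(g^2+\chi^2_{n-1})^{1/2}$, where
$g\sim\cN(0,1)$ is independent of $\chi^2_{n-1}$. So every degree is
$\mathrm{Bin}(p-1,\pi)$, where
\begin{align*}
\pi&\ge\PP\{\chi^2_{n-1}\le(1+\varepsilon)n\}\;
\PP\Big\{g>t\sqrt{(1+\varepsilon)n/(1-t^2)}\Big\}\\
&=\exp\big\{-\big[(1-\varepsilon)^2(1+\varepsilon)+o(1)\big]h/2\big\}.
\end{align*}
For large $n$ this is at least $\ee^{-h/2}\sim\sqrt n/p$. The mean degree
$k=(p-1)\pi$ thus satisfies $k\lambda\ge(1-o(1))\sqrt h\to\infty$. In particular
$k\to\infty$, and each degree divided by $k$ tends to one in $L^2$.

Remove all edges at vertices $i$ that have degree above $(1+\varepsilon)k$ or have
$S_{ii}<1-\varepsilon$. A given vertex is of this kind with probability $o(1)$, so
the expected number of edges removed is $o(pk)$. The adjacency matrix $A$ of the
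remaining graph satisfies
\[
\|A\|\le(1+\varepsilon)k,\qquad\|A\|_F^2=(1+o_P(1))\,pk.
\]
On its edges, \eqref{eq-kkt} gives $\hS_{ij}\ge S_{ij}\ge(1-\varepsilon)^2\lambda$. By
Lemma~\ref{lem-split},
\[
(1-\varepsilon)^2\lambda\|A\|_F^2\le\ip{A}{\hS-I}\le2\|A\|_F\sqrt{p\hL}+2(1+\varepsilon)pk\hL.
\]
Divide by $pk\lambda$. Since $\hL=O_P(\lambda)$ by Theorem~\ref{thm-rate}, the first
term on the right becomes $O_P((k\lambda)^{-1/2})=o_P(1)$. Hence
\[
\frac{\hL}{\lambda}\ge\frac{(1-\varepsilon)^2}{2(1+\varepsilon)}-o_P(1).
\]
As $\varepsilon$ is arbitrary and $\hL\ge0$, it follows that
$\E(\frac12-\hL/\lambda)_+\to0$. Theorem~\ref{thm-constant} gives
$\limsup\E\hL/\lambda\le\frac12$. The claim now follows from the identity
$|x|=x+2(-x)_+$ with $x=\hL/\lambda-\frac12$.
\end{proof}

\end{document}
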